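\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,a4wide,times,amsthm}

\title{The number of planar graphs\\ with a given number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\aas}{a.a.s.\ }
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\frag}{\mathrm{frag}}

\begin{document}
\maketitle

\begin{abstract}
We determine the number $\pl(n,M)$ of labeled planar graphs with $n$ vertices
and $M$ edges up to a factor $1+o(1)$. A single formula covers all $M$ with
$M-n/2\gg n^{2/3}$ and $3n-M\to\infty$. Together with known results for smaller
$M$, and a simple formula for $M=3n-O(1)$, this settles the problem for every $M$.
For the corresponding uniform random graph we find, in total variation, the law
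of the part outside the largest component, and deduce a limit law for the size of
that component. We also prove two conjectures of Kang and {\L}uczak: the Giant
Conjecture on complex planar graphs, and the conjecture that the chromatic number
becomes four at $M=n+\Theta(n^{7/9})$.
\end{abstract}

\section{Introduction}

Exact formulas for the number of planar maps go back to Tutte~\cite{T62,T63}.
Planar graphs, which carry no embedding, turned out to be much harder to count.
McDiarmid, Steger, and Welsh~\cite{MSW} proved that the labeled ones have a growth
constant, Bender, Gao, and Wormald~\cite{BGW} counted those which are 2-connected,
and Gim\'enez and Noy~\cite{GN} found an asymptotic formula for the number of all
labeled planar graphs on $n$ vertices.

This paper concerns the finer question, raised by Frieze (see~\cite{KL}), of
estimating the number $\pl(n,M)$ of those with exactly $M$ edges. We write $P(n,M)$
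for a uniformly random graph of this kind and $L_1(n,M)$ for the number of vertices
in its largest component. The answer has been known in two ranges. If
$M\le n/2+O(n^{2/3})$, one needs the probability that the uniform random graph
$G(n,M)$ is planar. It tends to one below the critical window~\cite{LPW}, and Noy,
Ravelomanana, and Ru\'e~\cite{NRR} computed its limit inside the window. If
$M=\lfloor an\rfloor$ with $1<a<3$ fixed, the answer is given in~\cite{GN}.

The range in between was first studied by Kang and {\L}uczak~\cite{KL}, who
discovered a second critical period at $M=n+O(n^{3/5})$. They estimated $\pl(n,M)$
up to a factor $1+o(1)$ for $n^{2/3}\ll M-n/2\ll n$, up to a constant factor for
$M=an$ with $1/2<a<1$, and up to an unbounded factor for $M=n+o(n)$. In the second
critical period this factor is $\exp(O(n^{2/5}))$. Their results on the largest
component require $M-n\ll n^{2/3}$. Kang, Mo{\ss}hammer, and Spr\"ussel~\cite{KMS}
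corrected some of these results, extended them to surfaces, and found the order of
magnitude of $n-L_1(n,M)$ as long as $M-n\ll n(\log n)^{-2/3}$. For
$M-n\gg n^{3/5}$ they determine $\pl(n,M)$ up to a factor $\exp(O(M-n))$. The work of
Kang and Missethan~\cite{KMdeg,KMloc} on the maximum degree and the local limit
builds on these estimates. For sparse maps rather than graphs, see Curien,
Kortchemski, and Marzouk~\cite{CKM}.

We remove both the unknown factors and the restrictions on $M$. Let $W(x,y)$ be the
exponential generating function of labeled connected planar graphs, where $x$ marks
vertices and $y$ marks edges. For $y>0$ let $\rho=\rho(y)$ be its radius of
convergence in $x$, and put
\begin{equation}\label{eq:functions}
\begin{aligned}
A&=\lim_{n\to\infty}n^{7/2}\rho^n[x^n]W,&\quad \mu&=-1-y\rho'/\rho,&\quad \sigma^2&=y\mu',\\
\Lambda&=W(\rho,y),& \nu&=\rho W_x(\rho,y),& \bar\nu&=yW_y(\rho,y).
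\end{aligned}
\end{equation}
These functions of $y$ have closed parametric forms, which can be read off
from~\cite{GN}. Our main result, Theorem~\ref{thm:main}, states that if
$M-n/2\gg n^{2/3}$ and $3n-M\to\infty$, then
\begin{equation}\label{eq:main}
\pl(n,M)=(1+o(1))\,
\frac{n!\,A\,e^{\Lambda}\rho^{-n}y^{-M}}{k^{7/2}\sqrt{2\pi(k\sigma^2+\Lambda)}}\,,
\end{equation}
where $y$ and $k>0$ solve $k+\nu=n$ and $(1+\mu)k+\bar\nu=M$. When $M/n$ is bounded
away from $1$ and $3$ and lies between them, this reduces to the formula
of~\cite{GN}, on which we rely in that range. The same theorem covers $M=3n-O(1)$,
so $\pl(n,M)$ is now known asymptotically for all $M$.

The number $k$ is the typical size of the largest component.
Theorem~\ref{thm:frag} describes the rest of the graph in total variation. It
follows (Theorem~\ref{thm:sparse}) that the suitably scaled difference $k-L_1(n,M)$
has one and the same non-Gaussian limit law from the end of the first critical
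period up to $M=n+o(n)$. In particular, if $M=n+t$ and $n^{3/5}\ll t\ll n$, then
\aas (with probability tending to one)
$$n-L_1(n,M)=(1+o(1))\,\gamma^2\Big(\frac{n}{3t}\Big)^{3/2},\qquad
\gamma=\frac{79^{3/4}}{54^{1/2}}\approx3.606 .$$
Here $\gamma$ is the growth constant of weighted cubic planar multigraphs~\cite{FKMS}.
(The numerical value in~\cite{KL} comes from equations which were corrected
in~\cite{NRR}.)

We also settle the two conjectures stated in~\cite{KL}, which to our knowledge have
remained open. Theorem~\ref{thm:giant} proves the Giant Conjecture.
Theorem~\ref{thm:chi} shows that the threshold for $\chi(P(n,M))=4$ is
$M=n+\Theta(n^{7/9})$, and gives the limiting probability inside this window.

Section~\ref{sec:idea} explains the method. Section~\ref{sec:analytic} contains the
singularity analysis. In Section~\ref{sec:excess} we count connected and complex
planar graphs, and in Section~\ref{sec:evolution} we use these counts to study
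$\pl(n,M)$ and $P(n,M)$.

\section{Idea of the proof}\label{sec:idea}

A graph $H$ with $|H|$ vertices and $e(H)$ edges has \emph{excess}
$\ex(H)=e(H)-|H|$. It is \emph{complex} if each of its components has positive
excess. Its \emph{core} is its largest subgraph of minimum degree at least two.
Suppressing the vertices of degree two in the core of a complex graph gives a
multigraph, the \emph{kernel}. A kernel of excess $\ell$ has $3\ell-d$ edges for some
\emph{deficiency} $d\ge0$, and $d=0$ means that it is cubic. As in~\cite{KL}, we
write $C(k,k+\ell)$ and $C^{conn}(k,k+\ell)$ for the numbers of complex and of
connected labeled planar graphs with $k$ vertices and excess $\ell$.

Put $z=xy$, and let $T=T(z)$ be the generating function of rooted trees, so that
$T=ze^T$. Following Wright~\cite{Wright}, we sort graphs by their excess:
$$W=\frac{U(z)}{y}+V(z)+K,\qquad K=\sum_{\ell\ge1}W_\ell(z)y^\ell,\qquad
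e^K=\sum_{\ell\ge0}E_\ell(z)y^\ell .$$
Here $U=T-T^2/2$ counts trees and $V=-\frac12\log(1-T)-T/2-T^2/4$ counts unicyclic
graphs. Define $\eps$ and $u$ by
\begin{equation}\label{eq:chart}
z=e^{-1-\eps^2/2},\qquad y=u\eps^3 .
\end{equation}
Then $1-T=\eps-\eps^2/3+O(\eps^3)$ is analytic in $\eps$. Each edge of a kernel
contributes a factor of about $1/(1-T)$, so a kernel of deficiency $d$ contributes
to $K$ a term of order $u^\ell\eps^d$.

In~\cite{KL,KMS} the kernels with $d>0$ are compared with cubic ones by inequalities
which lose a constant factor for each unit of deficiency. We show instead that the
dominant singularity of $K$ in $u$ depends analytically on $\eps$ and keeps its type
near $\eps=0$. This accounts for all deficiencies at once. By planar duality, the
same method deals with graphs close to triangulations.

To pass from connected graphs to all graphs we use the Boltzmann Poisson random graph
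of McDiarmid~\cite{McD}. For $y>0$ this is the unlabeled planar graph $\Pi=\Pi(y)$
with
$$\pr(\Pi\cong H)=e^{-\Lambda}\rho^{|H|}y^{e(H)}/|\Aut H| .$$
The numbers of its components of the various isomorphism types are independent
Poisson variables. On average it has $\nu$ vertices and $\bar\nu$ edges. Put
\begin{equation}\label{eq:ppi}
p(k,\ell)=\frac{\rho^ky^{k+\ell}}{k!}\,C^{conn}(k,k+\ell),\qquad
\pi(k,\ell)=e^{-\Lambda}\frac{\rho^ky^{k+\ell}}{k!}\,\pl(k,k+\ell).
\end{equation}
Thus $\pi(k,\ell)$ is the probability that $\Pi$ has $k$ vertices and excess $\ell$.
Let $q(k,\ell)$ be the same probability for the complex part $\Pi_c$ of $\Pi$.

Let $\frag(G)$ be the graph $G$ with a largest component removed. If all components
of $H$ have fewer than $n-|H|$ vertices, direct counting gives
\begin{equation}\label{eq:frag}
\pr\big(\frag(P(n,n+t))\cong H\big)
=\pr(\Pi\cong H)\,\frac{p(n-|H|,\,t-\ex(H))}{\pi(n,t)}\,.
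\end{equation}
The same identity holds for a uniformly random complex planar graph, with $\Pi_c$
and $q$ in place of $\Pi$ and $\pi$. We combine it with a simple fact: if the ratio
of two discrete laws tends to one in probability under one of them, then their total
variation distance tends to zero.

Throughout, $c_1$ and $c_2$ denote a small and a large positive constant, which may
change from line to line. The symbols $O_p$, $\Theta_p$ denote bounds in probability.
We pass to subsequences whenever convenient.

\section{Nearly cubic planar graphs and their duals}\label{sec:analytic}

\subsection{Singularities with a parameter}

Let $\xi_c(\eta)$ be analytic at $0$ with $\xi_0=\xi_c(0)>0$, and let $f(\xi,\eta)$ be
analytic at the origin, both with real Taylor coefficients. Let
$\alpha\in\{3/2,5/2\}$. We say that $f$ is of \emph{type $\alpha$ along $\xi_c$} if,
for some $r>0$, the function $f(\omega\xi_c(\eta),\eta)$ continues analytically to
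$$|\eta|<r,\qquad|\omega|<1+r,\qquad\omega\notin[1,\infty),$$
and near $(\omega,\eta)=(1,0)$ has the form $f_0+f_1(1-\omega)^\alpha$ with $f_0,f_1$
analytic. The type is \emph{exact} if $f_1(1,0)\ne0$. By compactness, it is enough to
check the local form, together with analyticity at the points $(\xi,0)$ with
$|\xi|\le\xi_0$ and $\xi\ne\xi_0$.

An analytic function of several functions of type $\alpha$ is of type $\alpha$.
Division by $\xi$ or $\eta$ preserves the type whenever the quotient is analytic at
the origin. Differentiation turns type $5/2$ into type $3/2$, and integration in
$\xi$ does the reverse. See Drmota~\cite{Drmota} for this calculus. By the transfer
theorem~\cite[Chapter VI]{FS}, uniformly for small complex $\eta$,
\begin{equation}\label{eq:transfer}
[\xi^n]f=(a(\eta)+O(1/n))\,n^{-\alpha-1}\xi_c(\eta)^{-n},\qquad
a(\eta)=f_1(1,\eta)/\Gamma(-\alpha).
\end{equation}

\begin{lemma}\label{lem:invert}
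Let $f,\phi,\psi$ be of type $3/2$ along $\xi_c$. Suppose that for $|\xi|\le\xi_0$,
$$\psi(\xi,0)\ne0,\qquad 0<|\phi(\xi,0)|\le\phi(\xi_0,0),\qquad
\xi_0|\phi_\xi(\xi,0)|<\phi(\xi_0,0).$$
Then $f$, as a function of $u=\xi/\phi$ and $\eps=\eta\psi$, is of type $3/2$ along a
curve $u=u_c(\eps)$, which is the image of the curve $\xi=\xi_c(\eta)$.
\end{lemma}

\begin{proof}
Put $u_0=\xi_0/\phi(\xi_0,0)$. For $|u|\le u_0$, the map $\xi\mapsto u\phi(\xi,0)$ is a
contraction of the disc $|\xi|\le\xi_0$. Its fixed point $\xi(u)$ is continuous in
$u$, and equals $\xi_0$ only for $u=u_0$. At $(\xi(u),0)$ the Jacobian matrix of
$(\xi,\eta)\mapsto(u,\eps)$ is triangular, with non-zero diagonal entries
$(1-u\phi_\xi)/\phi$ and $\psi$. So the inverse map, and with it $f$, is analytic at
$(u,0)$ whenever $|u|\le u_0$ and $u\ne u_0$.

Near $(\xi_0,0)$ put $X=(1-\xi/\xi_c(\eta))^{1/2}$. Locally, type $3/2$ means being
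analytic in $(X,\eta)$ with no term linear in $X$. Since $\psi\neq0$, we may take
$(X,\eps)$ as coordinates, and this property is preserved. Hence
$u=u_c(\eps)(1-X^2\phi^*(X,\eps))$, where $\phi^*$ is analytic and
$\phi^*(0,0)=1-u_0\phi_\xi(\xi_0,0)>0$. So $Y=(1-u/u_c(\eps))^{1/2}=X\sqrt{\phi^*}$ can
replace $X$ as a coordinate, and $f$ is analytic in $(Y,\eps)$ with no term linear in
$Y$. The local inverses agree on their overlaps, because they all extend $\xi(u)$ and
the inverse is locally unique.
\end{proof}

\subsection{Three-connected graphs}

Let $Z(x,y)$ be the exponential generating function of labeled 3-connected planar
graphs. By Whitney's theorem, $4yZ_y$ counts rooted 3-connected maps. Mullin and
Schellenberg~\cite{MS} proved that
\begin{equation}\label{eq:MS}
4yZ_y=x^2y^2\Big(\frac1{1+xy}+\frac1{1+y}-1-\frac{(1+\bar v)^2(1+v)^2}{(1+\bar v+v)^3}\Big),
\end{equation}
where $\bar v=xy(1+v)^2$ and $v=y(1+\bar v)^2$. Write
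$$Z=h(\xi,\eta),\qquad 4yZ_y=m(\xi,\eta),\qquad\text{where}\quad
\xi=x^2y^3,\quad\eta=1/(xy).$$
Then $\xi$ marks the excess and $\eta$ marks the deficiency. The dual of a map with
$n$ vertices and $M$ edges has excess $n-2$ and deficiency $3n-6-M$. Therefore
\begin{equation}\label{eq:dual}
Z=\xi^2\eta^6h(\xi,\eta),\qquad 4yZ_y=\xi^2\eta^6m(\xi,\eta),\qquad\text{where now}\quad
\xi=xy^3,\quad\eta=1/y .
\end{equation}

\begin{lemma}\label{lem:3conn}
The series $m$ and $h$ are of exact types $3/2$ and $5/2$ along a curve $\xi_c$ with
$\xi_0=27/256$ and $\xi_c'(0)=-\frac98\xi_0$. The series $S(\xi)=\xi+m(\xi,0)$
satisfies $S(\xi_0)=1/8$ and $S'(\xi_0)=16/9$.
\end{lemma}

\begin{proof}
In the new variables, (\ref{eq:MS}) becomes $v=\xi(\eta+(1+v)^2)^2$ and
$$m=\frac1\eta\Big(\frac1{1+\eta}-f(v,\eta)\Big)-\frac{\xi}{1+\xi\eta^2},\qquad
f(v,\eta)=\frac{(\eta+(1+v)^2)^2}{(1+v)(1+v+\eta)^3}.$$
Since $f(v,0)=1$, there is no pole at $\eta=0$.

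For $\eta=0$ we have $v=\xi(1+v)^4$. This series has positive coefficients and reaches
$1/3$ at $\xi_0=27/256$. At every other point of the disc $|\xi|\le\xi_0$ we have
$|v|<1/3$, so $4|\xi||1+v|^3<1$ and the implicit function theorem applies. Near
$v=1/3$, the function $v\mapsto v/(\eta+(1+v)^2)^2$ has a non-degenerate critical
point, given by
$$\eta=(1+v)(3v-1),\qquad \xi_c=\frac{1}{16v(1+v)^2}.$$
This yields $\xi_c'(0)/\xi_0=-9/8$, and shows that $v$ is analytic in $(X,\eta)$, where
$X=(1-\xi/\xi_c(\eta))^{1/2}$. At the critical point,
$$\frac{f_v}{f}=\frac{4(1+v)}{\eta+(1+v)^2}-\frac1{1+v}-\frac3{1+v+\eta}
=\frac1v-\frac1{1+v}-\frac1{v(1+v)}=0 .$$
So $m$ has no term linear in $X$ and is of type $3/2$. Letting $\eta\to0$ gives
$S=v(1-v)/(1+v)^2$, and hence $S'(\xi)=(1+v)^2$. This gives the stated values and
shows that the type is exact.

Finally, $4h=\int_0^1m(\theta^3\xi,\eta/\theta)\,d\theta/\theta$. In the integrand a map
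with excess $\ell$ carries at least $\ell$ factors $\theta$. So the integral over
$\theta\le1/2$ is analytic near $\{|\xi|\le\xi_0\}\times\{0\}$. The rest of the integral
is analytic there too, except for the contribution of $\theta$ near $1$ when $\xi$ is
near $\xi_0$. In that part take $s=1-\theta^3\xi/\xi_c(\eta/\theta)$ as the variable of
integration. The integrand becomes $f_0+f_1s^{3/2}$, with $f_0,f_1$ analytic and
$f_1\neq0$. Integrating shows that $h$ is of exact type $5/2$.
\end{proof}

\subsection{Connected graphs with nearly cubic kernels}

Let $B(x,y)$ count 2-connected planar graphs, including the single edge, and let
$F=xW_x$. The standard decompositions (see~\cite{BGW} and \cite[Section 2]{GN}) give
\begin{equation}\label{eq:blocks}
F=xe^{B_x(F,y)},\qquad W_y=B_y(F,y),\qquad B_y(x,y)=\frac{x^2}2\,\frac{1+D}{1+y},
\end{equation}
where the series $D=D(x,y)$ of planar networks satisfies $D(x,0)=0$ and
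\begin{equation}\label{eq:networks}
\Omega:=\log\frac{1+D}{1+y}=\frac{xD^2}{1+xD}+\frac{2Z_y(x,D)}{x^2}.
\end{equation}
As in~\cite{GN}, one can integrate to get
$$B=Z(x,D)+\frac{x^2}2\Big(D-(1+D)\log\frac{1+D}{1+y}\Big)+\frac12\int_0^{xD}\frac{s^2\,ds}{1+s}.$$
Indeed, by (\ref{eq:networks}) the right-hand side is stationary in $D$. So it has the
$y$-derivative required by (\ref{eq:blocks}), and it vanishes at $y=0$. Stationarity
also lets us differentiate in $x$ with $D$ held fixed.

From now on $D$, $\Omega$ and $B_x$ are evaluated at $(F,y)$. We obtain
\begin{equation}\label{eq:explicit}
\begin{gathered}
y=(1+D)e^{-\Omega}-1,\qquad x=Fe^{-B_x},\\
B_x=Z_x(F,D)+F\big(D-(1+D)\Omega\big)+\frac{F^2D^3}{2(1+FD)} .
\end{gathered}
\end{equation}
Together with (\ref{eq:networks}), this expresses $(x,y)$ explicitly through $(F,D)$.
We also need a crude bound.

\begin{lemma}\label{lem:crude}
For $\ell\ge1$, the functions $W_\ell$ and $E_\ell$ are rational in $T$, and $T$ marks
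the vertices of the core. For $|T|<1$ both are at most $(c_2|1-T|^{-3})^\ell$ in
modulus. Moreover, $|1-T(z)|^2\ge c_1|1-ez|$ for $|z|<1/e$.
\end{lemma}

\begin{proof}
A kernel of excess $\ell$ has at most $3\ell$ edges, so by~\cite{T63} there are at most
$c_2^\ell$ unlabeled planar ones. In the generating function of the graphs with a given
kernel, each vertex contributes $T$. With $s=T/(1-T)$, a class of $j$ parallel edges
contributes $s^j/j!+s^{j-1}/(j-1)!$, and a class of $j$ loops contributes $(Ts/2)^j/j!$.
Both are at most $(3/|1-T|)^j$ in modulus, which proves the bound. The last claim holds
because $1-ez=1-Te^{1-T}$ has a double zero at $T=1$.
\end{proof}

\begin{theorem}\label{thm:K}
In the variables $(u,\eps)$ of (\ref{eq:chart}), the functions $K$ and $e^K$ are of exact
type $5/2$ along a curve $u_c(\eps)$ with $u_c(0)=54/79^{3/2}=\gamma^{-2}$.
\end{theorem}

\begin{proof}
Put $\xi=F^2D^3$ and $\eta=1/(FD)$, so that $F=1/(\xi\eta^3)$ and $D=\xi\eta^2$. Let
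$\tau=yF$ and $h^\bullet=2\xi h_\xi-\eta h_\eta$. Then (\ref{eq:networks}) and
(\ref{eq:explicit}) give
\begin{align*}
\Omega&=\frac{\xi\eta^2}{1+\eta}+\frac{\xi\eta^4m}2,\\
B_x&=\frac1{1+\eta}-\frac{\eta m}2-\frac{\xi\eta}{2(1+\eta)}+\xi\eta^3\Big(h^\bullet-\frac m2\Big),\\
\tau&=\frac{(1+D)e^{-\Omega}-1}{\xi\eta^3}
=\frac1{1+\eta}-\frac{\eta m}2-\frac{\xi\eta}{1+\eta}+\frac{\xi\eta}{2(1+\eta)^2}+O(\eta^3).
\end{align*}
By Lemma~\ref{lem:3conn}, all three are of type $3/2$ along $\xi_c$. They show that
$$B_x-\tau=\xi\eta^2/2+O(\eta^3),\qquad 1-\tau=(1+S/2)\eta+O(\eta^2).$$
Since $z=\tau e^{-B_x}$, we get
$$\eps^2=2(B_x-\tau)+2(\tau-1-\log\tau)=\eta^2Q(\xi,\eta),$$
where $Q$ is of type $3/2$ and $Q_0(\xi):=Q(\xi,0)=(1+S/2)^2+\xi$. Consequently,
\begin{equation}\label{eq:change}
\eps=\eta\,Q^{1/2},\qquad u=\xi\tau\,Q^{-3/2}.
\end{equation}

The series $Q_0$ has non-negative coefficients, and
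$$Q_0(0)=1,\qquad Q_0(\xi_0)=79/64,\qquad Q_0'(\xi_0)=26/9 .$$
So $|Q_0-1|\le15/64$ on the disc $|\xi|\le\xi_0$, and
$\frac32\xi_0Q_0'(\xi_0)/Q_0(\xi_0)=117/316<1$. Hence Lemma~\ref{lem:invert} applies with
$\phi=Q^{3/2}/\tau$ and $\psi=Q^{1/2}$, and $u_c(0)=\xi_0(64/79)^{3/2}=\gamma^{-2}$.

The inverse of (\ref{eq:change}) obtained in this way is the one given by the generating
functions. To see this, fix a small $\eps>0$. By Lemma~\ref{lem:crude} the generating
functions converge for small $y$. As $y\to0$ we have $\tau\to T$ and $D/y\to1/(1-T)$, so
$(\xi,\eta)\to(0,(1-T)/T)$. This point is near the origin, where (\ref{eq:change}) is
injective.

Now $y(yW_y-xW_x)=-U+yuK_u$. By (\ref{eq:blocks}), therefore,
$$u^2\eps^3K_u=\frac{\tau^2(1+D)}{2(1+y)}-\tau+U .$$
The right-hand side is of type $3/2$ in $(u,\eps)$. For $\eps>0$ its coefficient of
$u^{\ell+1}$ is $\ell\eps^{3\ell+3}W_\ell$, which is $O(\eps^3)$ by Lemma~\ref{lem:crude}.
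So it is divisible by $u^2\eps^3$. Thus $K_u$ is of type $3/2$, and $K$ and $e^K$ are of
type $5/2$.

It remains to prove exactness. Put $K_0(u)=K(u,0)$. We have
$\tau=T+yzV'+yz\partial_zK$, where $zV'=T^3/(2(1-T)^2)$ and, for fixed $y$,
$z\partial_z=\eps^{-2}(3u\partial_u-\eps\partial_\eps)$. Comparing the terms of first
order in $\eps$ gives
\begin{equation}\label{eq:K0}
\frac u2+3u^2K_0'(u)=1-\frac{1+S/2}{\sqrt{Q_0}}=1-\sqrt{1-u^{2/3}\xi^{1/3}},
\qquad \xi=uQ_0(\xi)^{3/2}.
\end{equation}
The function $Q_0$ is of exact type $3/2$. If $\xi(u)$ had no term in
$(1-\gamma^2u)^{3/2}$, then $uQ_0(\xi)^{3/2}$ would have one, a contradiction. So
$\xi(u)$, and with it $K_0'$, is of exact type $3/2$.
\end{proof}

The series $K_0$ counts connected weighted cubic planar multigraphs. As a check,
(\ref{eq:K0}) gives $K_0=\frac5{24}u+\frac5{16}u^2+\frac{121}{128}u^3+\cdots$, in
agreement with~\cite{NRR}.

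\subsection{Connected graphs close to triangulations}

In this subsection $w=1/y$ and $u=xy^3$. A planar graph on $n\ge3$ vertices has at most
$3n-6$ edges, so $W=uw^3+u^2w^5/2+w^6\widetilde W(u,w)$ for a power series $\widetilde W$.

\begin{theorem}\label{thm:dense}
The series $\widetilde W$ is of exact type $5/2$ along a curve $\tilde u_c(w)$ with
$\tilde u_c(0)=27/256$ and $\tilde u_c'(0)=-\kappa\tilde u_c(0)$, where $\kappa=753/512$.
\end{theorem}

\begin{proof}
Put $F=\xi\eta^3$ and $D=1/\eta$. By (\ref{eq:dual}), (\ref{eq:networks}) and
(\ref{eq:explicit}),
\begin{gather*}
\Omega=\frac{\xi\eta}{1+\xi\eta^2}+\frac{\eta m}2,\qquad
\eta y=(1+\eta)e^{-\Omega}-\eta=1-\Big(\xi+\frac m2\Big)\eta+O(\eta^2),\\
B_x=\xi\eta^3(2h+\xi h_\xi)+\xi\eta^2\big(1-(1+\eta)\Omega\big)+\frac{\xi^2\eta^3}{2(1+\xi\eta^2)} .
\end{gather*}
These functions are of type $3/2$, and
$$u=\xi e^{-B_x}(\eta y)^3,\qquad w=\eta/(\eta y).$$
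Lemma~\ref{lem:invert} applies, with $\phi(\xi,0)=\psi(\xi,0)=1$. The inverse is the one
given by the generating functions, since for these $(\xi,\eta)\to(0,w)$ as $x\to0$. So
$uW_u=F$ is of type $3/2$, and $\widetilde W$ is of type $5/2$. The type is exact because
$\widetilde W(u,0)=u^3/6+u^2h(u,0)$ counts triangulations. Finally, $m(\xi_0,0)=5/256$,
so $\kappa=\frac98+3\big(\frac{27}{256}+\frac5{512}\big)=\frac{753}{512}$.
\end{proof}

The function $e^W$ is also of type $5/2$, and it becomes divisible by $w^6$ once the terms
of degree at most two in $u$ are dropped. So (\ref{eq:transfer}) gives, uniformly for
small complex $w$,
\begin{equation}\label{eq:densecoef}
[x^n]W=(\tilde a(w)+O(1/n))\,n^{-7/2}w^{6-3n}\tilde u_c(w)^{-n},\qquad\tilde a(0)>0,
\end{equation}
and the same formula for $[x^n]e^W$ with $\tilde a\,e^{\Lambda}$ in place of $\tilde a$.
In particular $\rho=w^3\tilde u_c(w)$ and $A=w^6\tilde a(w)$. As $y\to\infty$,
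\begin{equation}\label{eq:largey}
2-\mu\sim\sigma^2\sim\kappa/y,\qquad \Lambda,\nu,\bar\nu\to0 .
\end{equation}

\section{Planar graphs with positive excess}\label{sec:excess}

\subsection{Local estimates}

Put
$$\varphi(k,\ell)=\frac{A}{\sqrt{2\pi}\,\sigma k^4}
\exp\Big(-\frac{(\ell-\mu k)^2}{2k\sigma^2}\Big).$$
For $y$ bounded away from $0$ and $\infty$ we use the following result.

\begin{theorem}[Gim\'enez and Noy~\cite{GN}]\label{thm:GN}
The functions (\ref{eq:functions}) are analytic on $(0,\infty)$, and $A$ and $\sigma^2$ are
positive. If $y$ stays in a compact subset of $(0,\infty)$, $k\to\infty$, and
$\ell-\mu k=O(\sqrt k)$, then $p(k,\ell)\sim\pi(k,\ell)\sim\varphi(k,\ell)$.
\end{theorem}

In \cite[Theorem 3]{GN} this is displayed for $k+\ell=\lfloor ak\rfloor$ with $a$ fixed.
The form above is what the proof gives. That proof applies the local limit theorem for
quasi-powers~\cite[Chapter IX]{FS}, using expansions valid in a complex neighborhood of
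each $y>0$, so its conclusion is uniform on compact sets. We now extend the estimate to
both ends of the range.

\begin{theorem}\label{thm:local}
There is a constant $y_1>0$ with the following properties.
\begin{itemize}
\item[(i)] Let $y=y(k)>0$ and $\ell=\ell(k)$ satisfy $k\sigma^2\to\infty$ and
$\ell-\mu k=O(\sigma\sqrt k)$. Then $p(k,\ell)\sim\varphi(k,\ell)$. Moreover,
$q(k,\ell)\sim\varphi(k,\ell)$ if $y\le y_1$, and $\pi(k,\ell)\sim\varphi(k,\ell)$ if
$y\ge y_1$.
\item[(ii)] For $y\le y_1$ define $\eps>0$ by $y\rho(y)=e^{-1-\eps^2/2}$. Then, up to
factors $1+O(\eps)$,
$$y=\gamma^{-2}\eps^3,\qquad\mu=\eps^2/3,\qquad\sigma^2=2\mu/3 .$$
Also $A=\Theta(\mu^{-5/2})$, and for all $k,\ell\ge1$,
\begin{equation}\label{eq:upper}
p(k,\ell),\ q(k,\ell)\le c_2\,\mu\,\ell^{-4}\exp\big(-c_1|\ell-\mu k|/\sqrt\ell\,\big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $y\le y_1$ and $z=y\rho(y)$. By Theorem~\ref{thm:K}, the singular curve of $W$ is
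$y=\eps^3u_c(\eps)$. Replacing $z$ by $ze^{\eps^2\vartheta}$ replaces $\eps$ by
$\eps'=\eps\sqrt{1-2\vartheta}$. So for bounded $\vartheta$ with $|\Re\vartheta|\le1/4$,
and $y_1$ small enough, (\ref{eq:transfer}) gives
\begin{equation}\label{eq:quasi}
\begin{gathered}
W_\ell(ze^{\eps^2\vartheta})\,y^\ell=(a(\eps')+O(1/\ell))\,\ell^{-7/2}e^{\ell g(\vartheta)},\\
g(\vartheta)=-\frac32\log(1-2\vartheta)+\log\frac{u_c(\eps)}{u_c(\eps')},
\end{gathered}
\end{equation}
where $a(0)>0$. The same formula holds for $E_\ell$, with $a(\eps')$ multiplied by
$e^{K(u_c(\eps'),\eps')}$. At $\eps'=\eps$ this factor is the normalizing constant of $q$.
So the argument below for $p$ applies equally to $q$.

Along the singular curve, $\log z$ is a function of $\log y$ with first two derivatives
$-\mu$ and $-\sigma^2$. Differentiating the inverse function gives
$$g'(0)=\eps^2/\mu,\qquad g''(0)=\eps^4\sigma^2/\mu^3 .$$
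By (\ref{eq:quasi}) these equal $3+O(\eps)$ and $6+O(\eps)$. This proves the first claim
of (ii).

For real $|\vartheta_0|\le1/4$, Cauchy's formula reads
$$p(k,\ell)=\frac{\eps^2}{2\pi}\int_{|s|\le\pi/\eps^2}
W_\ell(ze^{\eps^2\vartheta})\,y^\ell e^{-k\eps^2\vartheta}\,ds,\qquad\vartheta=\vartheta_0+is .$$
By Lemma~\ref{lem:crude}, $|W_\ell(ze^{\eps^2\vartheta})|y^\ell\le(c_2|s|^{-3/2})^\ell$. So for
a large absolute constant $L$, the range $|s|\ge L$ contributes
$O(\eps^22^{-\ell}e^{-k\eps^2\vartheta_0})$. For $|s|\le L$ we use (\ref{eq:quasi}). The
second term of $g$ is real on the real axis and has second derivative $O(\eps)$. Hence, if
$y_1$ is small,
$$\Re g(\vartheta_0+is)\le g(\vartheta_0)-c_1s^2\qquad(|s|\le L).$$
It follows that $p(k,\ell)=O(\eps^2\ell^{-4})\,e^{\ell g(\vartheta_0)-k\eps^2\vartheta_0}$
whenever $|\vartheta_0|\le1/(4\sqrt\ell)$. Choosing $\vartheta_0=\pm1/(4\sqrt\ell)$, with the
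sign of $\mu k-\ell$, proves (\ref{eq:upper}).

Now take $\vartheta_0=0$. If $\ell\to\infty$ and $\ell-\mu k=O(\sqrt\ell)$, substitute
$s=s'/\sqrt\ell$ and use dominated convergence to get
$$p(k,\ell)\sim\frac{a(\eps)\mu^{3/2}}{\sqrt{2\pi}\,\sigma\ell^4}
\exp\Big(-\frac{\mu(\ell-\mu k)^2}{2\ell\sigma^2}\Big).$$
Fix $y$ and sum over $\ell$. The tails are controlled by (\ref{eq:upper}), and trees and
unicyclic graphs contribute exponentially little because $z<1/e$. This gives
$A=a(\eps)\mu^{-5/2}$. With this value the last display becomes
$p(k,\ell)\sim\varphi(k,\ell)$, which finishes the case $y\le y_1$.

If $y\ge y_1$ is bounded, apply Theorem~\ref{thm:GN}. If $y\to\infty$, integrate
(\ref{eq:densecoef}) over the circle $we^{is}$, $|s|\le\pi$. By Theorem~\ref{thm:dense},
the function $\log\tilde u_c(we^{is})$ has third derivative $O(w)$ in $s$, and
$|\tilde u_c(we^{is})|\ge\tilde u_c(w)e^{c_1ws^2}$. By (\ref{eq:largey}), $kw\to\infty$. So
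the substitution $s=s'/(\sigma\sqrt k)$ and dominated convergence give
$p(k,\ell)\sim\pi(k,\ell)\sim\varphi(k,\ell)$.
\end{proof}

In particular, $\mu$ increases from $0$ to $2$ as $y$ runs over $(0,\infty)$. For
$y\le y_1$, the bound (\ref{eq:upper}) shows that
\begin{equation}\label{eq:Pic}
\E|\Pi_c|=O(1/\mu),\qquad\E\,\ex(\Pi_c)=O(1).
\end{equation}

\subsection{The Giant Conjecture}

The Giant Conjecture of~\cite{KL} concerns a uniformly random complex planar graph with
$k$ vertices and excess $\ell\le k$. It asserts that this graph has a component with
$k-O(k/\ell)$ vertices and $O(1)$ further components, each of size $\Theta(k/\ell)$, whose
number has a non-degenerate distribution. The bounds have to be read in probability, and
the last assertion requires $\ell\to\infty$.

\begin{theorem}\label{thm:giant}
Let $\ell\to\infty$ and $\ell\le k$. Define $y$ by $\mu(y)=\ell/k$, and let $\Lambda_c$ be the
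expected number of components of $\Pi_c$. Then $\Lambda_c=\Theta(1)$ and
$$C^{conn}(k,k+\ell)\sim\frac{k!\,A\rho^{-k}y^{-k-\ell}}{\sqrt{2\pi}\,\sigma k^4},\qquad
C(k,k+\ell)\sim e^{\Lambda_c}C^{conn}(k,k+\ell).$$
If $G$ is a uniformly random complex planar graph with $k$ vertices and excess $\ell$, then
the total variation distance between $\frag(G)$ and $\Pi_c$ tends to zero. Consequently,
the largest component of $G$ has $k-O_p(k/\ell)$ vertices, the number of other components
is asymptotically Poisson with mean $\Lambda_c$, and each of them has $\Theta_p(k/\ell)$
vertices.
\end{theorem}

\begin{proof}
We have $k\sigma^2=\Theta(\ell)$, so the formula for $C^{conn}$ is
Theorem~\ref{thm:local}(i).

Suppose that $y\le y_1$. Then $\Lambda_c=K(u_c(\eps),\eps)=\Theta(1)$, and the formula for $C$
says that $q(k,\ell)\sim p(k,\ell)$. By (\ref{eq:Pic}), $|\Pi_c|=O_p(k/\ell)$ and
$\ex(\Pi_c)=O_p(1)$. So Theorem~\ref{thm:local}(i) shows that
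$$p(k-|\Pi_c|,\ell-\ex(\Pi_c))/q(k,\ell)\to1$$
in probability. The complex version of (\ref{eq:frag}) now gives the claim on total
variation. By (\ref{eq:upper}), the expected number of components of $\Pi_c$ with at most
$\delta/\mu$ vertices is $O(\delta)$. This gives the lower bound on their sizes.

If $y>y_1$, then $y$ stays in a compact set and $|\Pi|=O_p(1)$. In the same way,
(\ref{eq:frag}) shows that $\frag(P(k,k+\ell))$ is close to $\Pi$ in total variation. Hence
$P(k,k+\ell)$ is complex with probability $e^{\Lambda_c-\Lambda}+o(1)$, which is bounded away
from zero. Conditioning on this event gives all the claims.
\end{proof}

\section{Evolution of planar graphs}\label{sec:evolution}

Throughout this section $t=M-n$.

\subsection{The non-complex part of $\Pi$}

Let $R$ be the number of tree components of $\Pi$. It is Poisson with mean $\lambda=U/y$,
where $U$ and $T$ are evaluated at $z=y\rho$. Given $R$, the trees are independent, and each
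has mean size $b=T/U$. Let $N$ be the number of vertices in trees and unicyclic components.

Let $y\le y_1$. Then $\lambda=\Theta(\eps^{-3})$ and $b=2-2\eps+O(\eps^2)$, and we may assume
that $\lambda\ge1$. By (\ref{eq:Pic}) and the formula for $V$,
\begin{equation}\label{eq:means}
\nu=b\lambda+O(\eps^{-2}),\qquad\bar\nu-\nu=-\lambda+O(1),\qquad
\Lambda=\lambda+O(\log(1/\eps)).
\end{equation}
For real $|\vartheta|\le1/4$ we have $V(ze^{\eps^2\vartheta})-V(z)=O(1)$. At the point
$ze^{\eps^2\vartheta}$ we also have $(z\partial_z)^2U=T/(1-T)=O(1/\eps)$. Therefore
\begin{equation}\label{eq:mgf}
\E\big[e^{\eps^2\vartheta(N-br)}\,\big|\,R=r\big]\le c_2\exp(c_2r\eps^3\vartheta^2),
\qquad|\vartheta|\le1/4 .
\end{equation}

\subsection{The formula for $\pl(n,M)$}

Call $y>0$ \emph{admissible} for $(n,M)$ if
\begin{equation}\label{eq:saddle}
k:=n-\nu(y)>0\qquad\text{and}\qquad(1+\mu(y))k+\bar\nu(y)=M+O(1).
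\end{equation}

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] Let $M-n/2\gg n^{2/3}$ and $3n-M\to\infty$. Then for large $n$ the equation in
(\ref{eq:saddle}) has an exact solution with $k>0$. For every admissible $y$ we have
$k\sigma^2\to\infty$ and
$$\pl(n,M)=(1+o(1))\,
\frac{n!\,A\,e^{\Lambda}\rho^{-n}y^{-M}}{k^{7/2}\sqrt{2\pi(k\sigma^2+\Lambda)}}\,.$$
\item[(ii)] For fixed $d\ge0$,
$$\pl(n,3n-6-d)=(1+o(1))\,\frac{n!\,(4n-11)!}{2\,(n-2)!\,(3n-6)!}\cdot
\frac1{d!}\Big(\frac{753\,n}{512}\Big)^d .$$
\end{itemize}
\end{theorem}

\begin{proof}
For (ii), integrate the version of (\ref{eq:densecoef}) for $e^W$ over $|w|=1/n$. This gives
$\pl(n,3n-6-d)\sim\pl(n,3n-6)(\kappa n)^d/d!$. The first fraction in (ii) equals
$\pl(n,3n-6)$, by Tutte's formula for rooted triangulations~\cite{T62}.

We turn to (i). For $y\le y_1$, (\ref{eq:means}) gives $\bar\nu=\nu/2+O(\eps^{-2})$ and
$\nu=\Theta(\eps^{-3})$. So at the largest root of $\nu(y)=n$, the function
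$(1+\mu)k+\bar\nu$ equals $n/2+O(n^{2/3})$, which is less than $M$. By (\ref{eq:largey}) it
tends to $3n$ as $y\to\infty$. Hence a solution exists.

Let $y$ be admissible. By (\ref{eq:ppi}), we must show that
\begin{equation}\label{eq:goal}
\pi(n,t)\sim\varphi_0\Big(1+\frac{\Lambda}{k\sigma^2}\Big)^{-1/2},\qquad
\varphi_0=\frac{A}{\sqrt{2\pi}\,\sigma k^4}.
\end{equation}
If $y\ge y_1$, then $\nu$, $\bar\nu$ and $\Lambda$ are bounded, so $k=n+O(1)$ and
$t=\mu n+O(1)$. Also $n\sigma^2=\Theta(n(2-\mu))\to\infty$. So (\ref{eq:goal}) follows from
Theorem~\ref{thm:local}(i).

From now on let $y\le y_1$, and put $\ell_0=\mu k$. By (\ref{eq:means}) and (\ref{eq:saddle}),
\begin{equation}\label{eq:balance}
M-n/2=(1/2+\mu)k+O(\eps^{-2}),\qquad t=\ell_0-\lambda+O(1).
\end{equation}
Since $\nu\le n$, we have $\eps^{-2}=O(n^{2/3})$. Hence $k\gg\eps^{-2}$ and $\ell_0\to\infty$.
By Theorem~\ref{thm:local}(ii), $k\sigma^2=\Theta(\ell_0)$ and
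$\varphi_0=\Theta(\mu\ell_0^{-4})$.

In our range $P(n,M)$ \aas has a complex component. This is automatic for $M>n$, and for
$M\le n$ it is proved in \cite[Theorems 1.5--1.7]{KMS}. Conditioning on the non-complex part
of $\Pi$, we therefore get
\begin{equation}\label{eq:sum}
\pi(n,t)\sim\sum_{r:\,t+r\ge1}\pr(R=r)\,\E\big[q(n-N,t+r)\,\big|\,R=r\big].
\end{equation}
Write $r=\lambda+j$ and $\ell=t+r$. Then
\begin{equation}\label{eq:shift}
\ell=\ell_0+j+O(1),\qquad\mu(n-N)-\ell=-(1+\mu b)j-\mu(N-br)+O(1).
\end{equation}
Put $\Delta=\min(\lambda,\ell_0)^{1/2}$, and let $L$ be a large constant.

\smallskip
\emph{The terms with $|j|>L\Delta$.} Since $r\le\ell+\lambda+O(1)$, we have
$r\eps^3/\ell=O(1)$. So (\ref{eq:mgf}) gives
$\E[e^{c_1\mu|N-br|/\sqrt\ell}\mid R=r]=O(1)$. By (\ref{eq:upper}) and (\ref{eq:shift}), the
conditional expectation in (\ref{eq:sum}) is then $O(\mu\ell^{-4}e^{-c_1|j|/\sqrt\ell})$.
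Considering the cases $\ell<\ell_0/2$, $\ell_0/2\le\ell\le2\ell_0$ and $\ell>2\ell_0$
separately, we see that
\begin{equation}\label{eq:elementary}
\ell^{-4}e^{-c_1|\ell-\ell_0|/\sqrt\ell}
=O\big(\ell_0^{-4}(1+|\ell-\ell_0|/\sqrt{\ell_0})^{-2}\big)\qquad(\ell\ge1).
\end{equation}
Also $\pr(R=r)=O(\lambda^{-1/2}(1+|j|/\sqrt\lambda)^{-2})$. So each term of (\ref{eq:sum}) is
$$O\big(\varphi_0\lambda^{-1/2}(1+|j|/\Delta)^{-2}\big),$$
and the terms with $|j|>L\Delta$ add up to $O(\varphi_0\Delta\lambda^{-1/2}/L)$.

\smallskip
\emph{The terms with $|j|\le L\Delta$.} Here $r=O(\lambda)$, so $\mu(N-br)=O_p(1)$ by
(\ref{eq:mgf}). Moreover $\mu j=O(\mu\sqrt\lambda)=O(1)$. Thus (\ref{eq:shift}) gives
$\mu(n-N)-\ell=-j+O_p(1)$, and $n-N=(1+o_p(1))k$. By (\ref{eq:upper}), $q(n-N,\ell)$ is always
$O(\varphi_0)$. Hence Theorem~\ref{thm:local}(i) yields, uniformly in $j$,
$$\E\big[q(n-N,t+r)\,\big|\,R=r\big]\sim\varphi_0\,e^{-j^2/(2k\sigma^2)}.$$

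\smallskip
Put $\Xi=\E\,e^{-(R-\lambda)^2/(2k\sigma^2)}$. We claim that
$\Xi\sim(1+\Lambda/(k\sigma^2))^{-1/2}$. If $\lambda$ is bounded, both sides tend to one. If
$\lambda\to\infty$, then $\Lambda\sim\lambda$, and the claim follows from the local limit
theorem for the Poisson law. In particular $\Xi=\Theta(\Delta\lambda^{-1/2})$. The values
$|j|>L\Delta$ contribute $O(\Xi/L)$ to $\Xi$. Altogether,
$\pi(n,t)=(1+O(1/L)+o(1))\varphi_0\Xi$, and letting $L\to\infty$ proves (\ref{eq:goal}).
\end{proof}

An admissible $y$ stays admissible when $n$ and $M$ change by constants. So, under the
assumptions of part (i), for fixed $i$ and $j$,
\begin{equation}\label{eq:ratio}
\frac{n^i\,\pl(n-i,M-j)}{\pl(n,M)}\sim\rho^iy^j .
\end{equation}

\subsection{Outside the largest component}

Let $\Pi^*$ be the random graph whose law is that of $\Pi$, reweighted in proportion to
$e^{-(R-\lambda)^2/(2k\sigma^2)}$. Only the law of the number of trees is affected.

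\begin{theorem}\label{thm:frag}
Under the assumptions of Theorem~\ref{thm:main}(i), the total variation distance between
$\frag(P(n,M))$ and $\Pi^*$ tends to zero. If $t\gg n^{3/5}$, then $\Pi^*$ can be replaced by
$\Pi$.
\end{theorem}

\begin{proof}
If $y\ge y_1$, then $|\Pi|=O_p(1)$, and the claim follows from (\ref{eq:frag}) and
Theorem~\ref{thm:local}(i).

Let $y\le y_1$. Under the law of $\Pi^*$ we have $j=R-\lambda=O_p(\Delta)$. By (\ref{eq:Pic}),
(\ref{eq:means}) and (\ref{eq:mgf}),
\begin{equation}\label{eq:giantpars}
n-|\Pi^*|=k+O_p(1/\mu),\qquad t-\ex(\Pi^*)=\ell_0+j+O_p(1).
\end{equation}
The unicyclic and complex parts of $\Pi^*$ have $O_p(1/\mu)=o_p(k)$ vertices. By Cayley's
formula each tree has at least $k/2$ vertices with probability $O(k^{-3/2})$, and
$\lambda k^{-3/2}=O(\ell_0^{-3/2})\to0$. So \aas (\ref{eq:frag}) applies to $H=\Pi^*$. By
(\ref{eq:giantpars}), Theorem~\ref{thm:local}(i), and $\pi(n,t)\sim\varphi_0\Xi$, the fraction in
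(\ref{eq:frag}) equals $(1+o_p(1))e^{-j^2/(2k\sigma^2)}/\Xi$. Up to the error term, this is the
density of $\Pi^*$ with respect to $\Pi$, which proves the first claim.

If $t\gg n^{3/5}$, then (\ref{eq:balance}) gives $\eps^2n\gg n^{3/5}$, so $\lambda=o(\ell_0)$ and
this density tends to one in probability.
\end{proof}

\subsection{From the first critical period to $M=n+o(n)$}

Recall the series $K_0$ from (\ref{eq:K0}), and for $\theta\ge0$ put
$$\Psi(\theta)=\frac{\gamma^2}3(1+2\theta)^{3/2}-\frac14\log(1+2\theta)
+K_0\big(\gamma^{-2}(1+2\theta)^{-3/2}\big).$$

\begin{theorem}\label{thm:sparse}
Let $M-n/2\gg n^{2/3}$ and $M\le n+o(n)$, and let $y$ be admissible.
\begin{itemize}
\item[(i)] The variable $\gamma^{4/3}y^{2/3}(k-L_1(n,M))$ converges in distribution to a random
variable $\zeta$ with
$$\log\E\,e^{-\theta\zeta}=\Psi(\theta)-\Psi(0)-\theta\Psi'(0)\qquad(\theta\ge0).$$
\item[(ii)] The excess of the largest component is asymptotically normal, with mean $\mu k$ and
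variance $(2y+3/(2\mu k))^{-1}$.
\item[(iii)] If $t=o(n)$, then \aas $n-L_1(n,M)=(1+o(1))X$, where $X$ is the positive root of
$$\frac{\gamma^{4/3}n}{3X^{2/3}}-\frac X2=t .$$
In particular, $X\sim\gamma^2(n/(3t))^{3/2}$ for $n^{3/5}\ll t\ll n$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $y\to0$, since otherwise $t=\mu n+O(1)$ would be of order $n$ and positive. Hence
$\eps^2\sim\gamma^{4/3}y^{2/3}$ and $\nu\sim2\lambda\sim1/y$. By Theorem~\ref{thm:frag} we may
replace $k-L_1(n,M)$ by $|\Pi^*|-\nu$.

(i) Since $\eps^2(R-\lambda)=O_p(\sqrt\eps)$, we may condition on $R=r=\lambda+O(\sqrt\lambda)$
and center the number of tree vertices at $br$. The numbers of vertices in the tree, unicyclic
and complex parts are then independent. Center each of them at its mean and multiply by
$\eps^2$. The three resulting variables are tight, by (\ref{eq:Pic}) and (\ref{eq:mgf}).

Multiplying $z$ by $e^{-\theta\eps^2}$ multiplies $\eps$ by $(1+2\theta)^{1/2}$ and $u$ by
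$(1+2\theta)^{-3/2}$. We have
$$\log(2U)=-\eps^2+\tfrac23\eps^3+O(\eps^4),\qquad b=2-2\eps+O(\eps^2),\qquad
r\sim\frac{\gamma^2}{2\eps^3}.$$
So the logarithm of the Laplace transform of the first variable tends to
$\frac{\gamma^2}3((1+2\theta)^{3/2}-1-3\theta)$. For the second variable the formula for $V$ gives
the limit $-\frac14\log(1+2\theta)+\theta/2$. For the third, Theorem~\ref{thm:K} gives
$$K_0(\gamma^{-2}(1+2\theta)^{-3/2})-K_0(\gamma^{-2})+3\theta\gamma^{-2}K_0'(\gamma^{-2}).$$
The three limits add up to $\Psi(\theta)-\Psi(0)-\theta\Psi'(0)$.

(ii) By the local limit theorem for the Poisson law, under $\Pi^*$ the variable $R-\lambda$ is
asymptotically normal with variance $(1/\lambda+1/(k\sigma^2))^{-1}\to\infty$. Now use
(\ref{eq:giantpars}).

(iii) By (i), $n-L_1(n,M)=\nu+O_p(\eps^{-2})=(1+o_p(1))/y$. By (\ref{eq:balance}), $k\sim n$ and
$$t=(1+o(1))\frac{\gamma^{4/3}ny^{2/3}}{3}-\frac{1+o(1)}{2y}.$$
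Both terms on the right increase with $y$ like fixed powers, so $1/y\sim X$.
\end{proof}

\subsection{Chromatic number}

Kang and {\L}uczak~\cite{KL} predicted the exponent $7/9$ from a heuristic count of copies of
$K_4$. The following theorem confirms their conjecture.

\begin{theorem}\label{thm:chi}
Let $(M-n)/n^{7/9}\to c\in[-\infty,\infty]$, and put
$$\beta=\frac{3^{9/2}}{6\gamma^6}\max(c,0)^{9/2}\approx0.0106\,\max(c,0)^{9/2}.$$
Then $\pr(\chi(P(n,M))\le3)\to e^{-\beta}$. If $c=\infty$, then \aas $P(n,M)\supseteq K_4$. If
$c<\infty$, then the number of copies of $K_4$ converges to the Poisson law with mean $\beta$, and
\aas $P(n,M)$ has no other connected subgraph of minimum degree at least three.
\end{theorem}

\begin{proof}
A graph with no subgraph of minimum degree at least three is 3-colorable. So the first claim
follows from the others.

If $M\le n/2+O(n^{2/3})$, then $G(n,M)$ is planar with probability bounded away from
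zero~\cite{LPW}, and \aas has no subgraph of minimum degree three~\cite{PSW}. If
$\liminf M/n>1$, then \aas $P(n,M)\supseteq K_4$, by Dowden~\cite{Dowden} (see also
\cite[Theorem 1.2]{DKS}). So we may assume that Theorem~\ref{thm:sparse} applies. By
(\ref{eq:balance}), $y\sim\gamma^{-2}(3t/n)^{3/2}$ if $t\gg n^{3/5}$, and $y=O(n^{-3/5})$ if
$t\le O(n^{3/5})$. In both cases $ny^3/6\to\beta$.

\smallskip
\emph{Pendant copies of $K_4$.} We adapt the appearances of~\cite{MSW}. A \emph{piece} is a rooted
graph $J$ obtained from $K_4$ by choosing one vertex as the root and attaching a connected planar
graph, called a \emph{branch}, at each of the other three. Its \emph{weight} is
$\rho^{|J|-1}y^{e(J)}/|\Aut J|$, where automorphisms fix the root. An \emph{occurrence} of $J$ is a
rooted copy of $J$ whose non-root vertices meet no other edges.

All pieces together have weight $y^6\nu^3/6\sim y^3/6$. Let $\mathcal J_I$ be the finite set of
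pieces whose branches are trees with at most $I$ vertices. Its weight is $(1+o(1))y^3T_I^3/6$, where
$T_I=\sum_{i\le I}i^{i-1}e^{-i}/i!$. Note that $T_I\to1$ as $I\to\infty$.

Let $X_I$ count occurrences of pieces from $\mathcal J_I$. Call two occurrences \emph{separate} if no
non-root vertex of one belongs to the other. Deleting the non-root vertices of $j$ pairwise separate
occurrences leaves an arbitrary planar graph with $j$ marked vertices. So by (\ref{eq:ratio}), the
expected number of ordered $j$-tuples of this kind is $(1+o(1))(ny^3T_I^3/6)^j$.

Two distinct occurrences which are not separate share their $K_4$, and together form a whole
component with at most $4I$ vertices and excess two. By (\ref{eq:ratio}), each such component brings
a factor $O(y^2)$ to the expected count. If $c=\infty$, Chebyshev's inequality now shows that \aas
$X_1>0$, and we are done. If $c<\infty$, the factorial moments show that $X_I$ converges to the
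Poisson law with mean $\beta T_I^3$. Moreover, \aas distinct occurrences contain distinct copies of
$K_4$. From now on $c<\infty$, so $y=O(n^{-1/3})$.

\smallskip
\emph{Other subgraphs of minimum degree three.} Kang and Missethan~\cite{KMdeg} proved that if
$\liminf M/n>0$ and $M\le n+n^{1-\delta}$ for some $\delta>0$, then \aas the maximum degree of $P(n,M)$
is $(1+o(1))\log n/\log\log n$. Call a graph \emph{good} if its maximum degree is at most $\log n$.

Let $H$ be a connected planar graph, fix a spanning tree of $H$, and put $i=\ex(H)+1$. Take a good
graph with a copy of $H$, and delete the $i$ edges of this copy which lie outside the tree. We get a
good graph with $M-i$ edges and an embedding of the tree, and these determine the original graph.
Hence
\begin{equation}\label{eq:switch}
\pr\big(P(n,M)\text{ is good and contains }H\big)\le n(\log n)^{|H|}\,\frac{\pl(n,M-i)}{\pl(n,M)}.
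\end{equation}
For fixed $i$ the last fraction is $(1+o(1))y^i$. For every $i$ it equals
$y^i\pi(n,t-i)/\pi(n,t)$, which is $O(n^5y^i)$ by (\ref{eq:goal}).

Suppose that $H$ has minimum degree at least three and $H\ne K_4$. Then $|H|\ge5$ and
$i\ge|H|/2+1$, so $i\ge4$. There are at most $c_2^s$ unlabeled connected planar graphs on $s$
vertices~\cite{T63}. So the sum of (\ref{eq:switch}) over all such $H$ is at most
$$O(ny^4\log^{50}n)+O(n^6)\sum_{s>50}(c_2\sqrt y\log n)^s=o(1).$$
If $t\le n^{3/4}$, then $y=O(n^{-3/8})$, and (\ref{eq:switch}) excludes $K_4$ as well.

It remains to treat $n^{3/4}\le t=O(n^{7/9})$, and to show that the copies of $K_4$ not counted by
$X_I$ are negligible. In this range $\eps=O(n^{-1/9})$, $\ell_0\sim t$ and $\lambda=o(\ell_0)$. Hence
$\pi(n,t)=\Theta(\mu\ell_0^{-4})$.

\smallskip
\emph{Copies of $K_4$ which are not blocks.} We first bound the core. Marking the core vertices of
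$\Pi$ by $\theta$ replaces $T$ by $\theta T$ in $V$ and $E_\ell$. Take $\theta T=(1+T)/2$, so that
$\log\theta\ge c_1\eps$. By Lemma~\ref{lem:crude} and Markov's inequality, for a large constant $L$,
$$\pr\big(\ex(\Pi_c)\le2\ell_0\text{ and the core of $\Pi$ has at least $L\ell_0/\eps$ vertices}\big)
\le c_2^{\ell_0}e^{-c_1L\ell_0}=o(\pi(n,t)).$$
By the proof of Theorem~\ref{thm:main}, the complex part of $P(n,M)$ \aas has excess at most $2\ell_0$.
So \aas the core of $P(n,M)$ has $O(\ell_0/\eps)=O(\eps n)$ vertices. We add this bound to the
definition of a good graph; it is preserved when edges are deleted.

If a copy of $K_4$ is not a block, two of its vertices are joined by a path using none of its edges.
After the deletion of the three edges, its spanning tree therefore still meets the core. So for such
copies the factor $n$ in (\ref{eq:switch}) can be replaced by $O(\eps n)$. The resulting bound is
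$O(\eps ny^3\log^4n)=o(1)$.

\smallskip
\emph{Copies of $K_4$ which are blocks.} For $n'\ge n/4$ and any $t'$, conditioning on the non-complex
part of $\Pi$ gives
$$\pi(n',t')\le\pr(N>n/8)+\sup_{k'\ge n/8,\ \ell\ge1}q(k',\ell)=O(\pi(n,t)).$$
Here the supremum is bounded by (\ref{eq:upper}) and (\ref{eq:elementary}). The first term is at most
$e^{-c_1\ell_0}$, because (\ref{eq:mgf}) gives $\E e^{\eps^2N/4}=e^{O(\eps^2\lambda)+O(1)}$ and
$\lambda=o(n)$.

Deleting the edges of a $K_4$ which is a block splits its component into four parts. Take as the root
the vertex in a largest part. Then the $K_4$ lies in an occurrence of a piece $J$ with
$|J|-1\le3n/4$. The expected number of occurrences of such a $J$ is at most $n$ times its weight, times
$$\pi(n-|J|+1,\,t-\ex(J)-1)/\pi(n,t)=O(1).$$
Summing over $J\notin\mathcal J_I$, the expected number of blocks $K_4$ not counted by $X_I$ is
$O(1-T_I^3)+o(1)$. Letting $I\to\infty$ completes the proof.
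\end{proof}

\section{Concluding remarks}

Formula (\ref{eq:main}) gives a simple reading of the second critical period. By (\ref{eq:balance}),
the excess $t$ of the whole graph is the excess $\mu k$ of the largest component minus the number
$\lambda$ of trees. These two quantities have variances $k\sigma^2$ and about $\Lambda$, which are the
two terms under the square root. The second term dominates for $t\ll-n^{3/5}$, and the first for
$t\gg n^{3/5}$. The scaled law of the size of the largest component, on the other hand, does not change
at this point.

Two questions remain. First, we have not quantified the error term in (\ref{eq:main}). Second, our
proofs use the exact equations (\ref{eq:MS}) and (\ref{eq:networks}), which have no counterpart on other
surfaces. In view of~\cite{KMS} and~\cite{FKMS}, we expect (\ref{eq:main}) to hold for graphs of genus
at most $g$, with a different function $A$ and with $k^{5(g-1)/2-1}$ in place of $k^{-7/2}$. We have no
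proof of this.

\begin{thebibliography}{99}
\bibitem{BGW} E.~A. Bender, Z. Gao, and N.~C. Wormald, The number of labeled 2-connected planar graphs,
\emph{Electron. J. Combin.} 9 (2002), R43.
\bibitem{CKM} N. Curien, I. Kortchemski, and C. Marzouk, The mesoscopic geometry of sparse random maps,
arXiv:2112.10719.
\bibitem{Dowden} C. Dowden, The evolution of uniform random planar graphs, \emph{Electron. J. Combin.} 17
(2010), R7.
\bibitem{DKS} C. Dowden, M. Kang, and P. Spr\"ussel, The evolution of random graphs on surfaces,
\emph{SIAM J. Discrete Math.} 32 (2018), 695--727; arXiv:1709.00864.
\bibitem{Drmota} M. Drmota, \emph{Random Trees}, Springer, 2009.
\bibitem{FKMS} W. Fang, M. Kang, M. Mo{\ss}hammer, and P. Spr\"ussel, Cubic graphs and related
triangulations on orientable surfaces, \emph{Electron. J. Combin.} 25 (2018); arXiv:1603.01440.
\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.
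\bibitem{GN} O. Gim\'enez and M. Noy, Asymptotic enumeration and limit laws of planar graphs,
\emph{J. Amer. Math. Soc.} 22 (2009), 309--329; arXiv:math/0501269.
\bibitem{KL} M. Kang and T. {\L}uczak, Two critical periods in the evolution of random planar graphs,
\emph{Trans. Amer. Math. Soc.} 364 (2012), 4239--4265; arXiv:1006.0444.
\bibitem{KMdeg} M. Kang and M. Missethan, Concentration of maximum degree in random planar graphs,
\emph{J. Combin. Theory Ser. B} 156 (2022), 310--342; arXiv:2104.14790.
\bibitem{KMloc} M. Kang and M. Missethan, Local limit of sparse random planar graphs, arXiv:2101.11910.
\bibitem{KMS} M. Kang, M. Mo{\ss}hammer, and P. Spr\"ussel, Phase transitions in graphs on orientable
surfaces, \emph{Random Structures Algorithms} 56 (2020), 1117--1170; arXiv:1708.07671.
\bibitem{LPW} T. {\L}uczak, B. Pittel, and J.~C. Wierman, The structure of a random graph at the point of
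the phase transition, \emph{Trans. Amer. Math. Soc.} 341 (1994), 721--748.
\bibitem{McD} C. McDiarmid, Random graphs from a minor-closed class, \emph{Combin. Probab. Comput.} 18
(2009), 583--599.
\bibitem{MSW} C. McDiarmid, A. Steger, and D.~J.~A. Welsh, Random planar graphs, \emph{J. Combin. Theory
Ser. B} 93 (2005), 187--205.
\bibitem{MS} R.~C. Mullin and P.~J. Schellenberg, The enumeration of c-nets via quadrangulations,
\emph{J. Combin. Theory} 4 (1968), 259--276.
\bibitem{NRR} M. Noy, V. Ravelomanana, and J. Ru\'e, On the probability of planarity of a random graph
near the critical point, \emph{Proc. Amer. Math. Soc.} 143 (2015), 925--936.
\bibitem{PSW} B. Pittel, J. Spencer, and N. Wormald, Sudden emergence of a giant $k$-core in a random
graph, \emph{J. Combin. Theory Ser. B} 67 (1996), 111--151.
\bibitem{T62} W.~T. Tutte, A census of planar triangulations, \emph{Canad. J. Math.} 14 (1962), 21--38.
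\bibitem{T63} W.~T. Tutte, A census of planar maps, \emph{Canad. J. Math.} 15 (1963), 249--271.
\bibitem{Wright} E.~M. Wright, The number of connected sparsely edged graphs, \emph{J. Graph Theory} 1
(1977), 317--330.
\end{thebibliography}

\end{document}
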